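\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\broe}{\mathrm B_u}
\newcommand{\cstu}{\mathrm C^*_u}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
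\numberwithin{equation}{section}

\begin{document}
\title{Order rigidity of uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much coarse geometry a uniform Roe algebra retains when only its linear topology and its entrywise order are kept. The uniform Roe algebras of two countably infinite groups are isomorphic as ordered Banach spaces if and only if each group coarsely embeds into the other. This holds on $\ell_2$, and it holds for a symmetric basis exactly when the main triangle projection is unbounded. For these bases and arbitrary uniformly locally finite metric spaces, the ordered Banach space determines the asymptotic dimension. On $\ell_2$ we also give a complete combinatorial invariant. Regular uniform Roe algebras behave differently: except on $c_0$ and $\ell_1$, that of a countably infinite group is lattice isomorphic to that of $\Z$ if and only if the group has finite asymptotic dimension.
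\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(X,d)$ and $(Y,\partial)$ are infinite metric spaces which are \emph{uniformly locally finite} (u.l.f.), meaning that balls of any fixed radius have uniformly bounded cardinality. Let $\cE$ be a symmetric basis of a real or complex Banach space $E$. Indexing $\cE$ by $X$ turns operators on $E$ into $X$-by-$X$ matrices. A \emph{band operator} is one on whose support $d$ is bounded, and the norm closure of the band operators is the \emph{uniform Roe algebra} $\broe(X,\cE)$. For $E=\ell_2$ this is the $\mathrm C^*$-algebra $\cstu(X)$.

The rigidity problem asks which structure of $\broe(X,\cE)$ remembers the geometry of $X$. The multiplication is by now well understood on $\ell_2$. Isomorphism of $\cstu(X)$ and $\cstu(Y)$ was shown to imply coarse equivalence under property A in \cite{SW} and in general in \cite{BBFKVW}, and to imply bijective coarse equivalence in \cite{V}; see also \cite{CL,Zh}.

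Braga \cite{Br}, who introduced the algebras $\broe(X,\cE)$, brought in a second structure, the \emph{entrywise order}: $a\geq0$ if all matrix entries of $a$ are nonnegative.\footnote{On $\ell_2$ this is the order coming from the Banach lattice $\ell_2$, not the $\mathrm C^*$-order.} An \emph{ordered Banach space isomorphism} is a bounded linear bijection $\Phi$ such that $\Phi(a)\geq0$ if and only if $a\geq 0$. Braga proved that such a map yields a bijective coarse equivalence if it is also multiplicative, or if it is also isometric and the bases are $1$-symmetric bases of strictly convex spaces \cite[Theorems 1.2 and 1.3]{Br}. Without these extra assumptions the conclusion fails: the algebras of $\Z$ and of a union of four lines through a point are isomorphic as ordered Banach spaces \cite[Theorem 5.2]{Br}. This left open what geometry, if any, the ordered Banach space remembers.

We show that it remembers a great deal, and for groups we determine exactly what. The answer depends on the basis through a classical quantity of Kwapie\'n and Pe\l czy\'nski \cite{KP}.

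\begin{definition}
Let $\tau_n(\cE)$ be the norm of the map which deletes the entries above the diagonal of an operator on $\mathrm{span}\{e_1,\dots,e_n\}$. We say that $\cE$ has \emph{unbounded triangle projection} if $\sup_n\tau_n(\cE)=\infty$.
\end{definition}

This holds for $\ell_p$ with $1<p<\infty$, for reflexive Orlicz sequence spaces, and for every symmetric basis of a superreflexive space (Example \ref{ExHilbert}).

Call $X$ \emph{homogeneous} if any point can be sent to any other by a coarse embedding $X\to X$ whose control does not depend on the points. Examples are countable groups with proper left-invariant metrics, vertex-transitive graphs, and all spaces coarsely equivalent to these. Our main result needs no hypothesis such as property A.

\begin{theorem}\label{ThmMain}
Let $X$ and $Y$ be homogeneous. Let $\cE$ and $\cF$ be symmetric bases, and assume that $\cE$ has unbounded triangle projection. The following are equivalent.
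\begin{enumerate}
\item $\broe(X,\cE)$ and $\broe(Y,\cF)$ are isomorphic as ordered Banach spaces.
\item Each of $X$ and $Y$ coarsely embeds into the other, and $\cF$ is equivalent to $\cE$ or to its biorthogonal sequence $\cE^*$.
\end{enumerate}
\end{theorem}

Mutual embeddability is weaker than coarse equivalence. For instance, $\Z^3*\Z$ and $\Z^3*\Z^2$ contain each other but are not quasi-isometric \cite{PW}. For many groups, however, the two notions agree.

\begin{corollary}\label{CorAspherical}
Let $G$ be the fundamental group of a closed aspherical smooth manifold of positive dimension, and let $H$ be a countably infinite group. Then $\cstu(G)$ and $\cstu(H)$ are isomorphic as ordered Banach spaces if and only if $G$ and $H$ are coarsely equivalent.
\end{corollary}

Our methods also apply to embeddings and to spaces without homogeneity. For $Q\subset Y\times Y$, the elements of $\broe(Y,\cE)$ supported in $Q$ form a \emph{coordinate subspace}, denoted $\broe(Y,\cE)_Q$.

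\begin{theorem}\label{ThmEmb}
Let $\cE$ be a symmetric basis with unbounded triangle projection.
\begin{enumerate}
\item If $\broe(X,\cE)$ is isomorphic as an ordered Banach space to a coordinate subspace of $\broe(Y,\cE)$, then $\asdim X\leq\asdim Y$.
\item If $X$ and $Y$ are homogeneous, such an isomorphism exists if and only if $X$ coarsely embeds into $Y$.
\end{enumerate}
\end{theorem}

Thus the ordered Banach space $\cstu(X)$ determines the asymptotic dimension of every u.l.f.\ space. By comparison, the nuclear dimension of $\cstu(X)$ only takes the values $0$, $1$ and $\infty$ \cite{GLZZ}.

On $\ell_2$ there is a complete invariant for all spaces. A map defined on a set $P$ of pairs is a \emph{product map} if it has the form $(x,z)\mapsto(f(x),g(z))$, where $f$ and $g$ are injections defined on the two projections of $P$. It is a \emph{flipped product map} if it has the form $(x,z)\mapsto(g(z),f(x))$. Let $\fB_=$ be the Boolean algebra generated by the sets $\{(x,z)\mid\alpha(x)=\beta(z)\}$, where $\alpha$ and $\beta$ are real-valued functions.

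\begin{theorem}\label{ThmHilbert}
The algebras $\cstu(X)$ and $\cstu(Y)$ are isomorphic as ordered Banach spaces if and only if there is a bijection $\sigma:X\times X\to Y\times Y$ such that
\begin{enumerate}
\item $d$ is bounded on a set $S$ if and only if $\partial$ is bounded on $\sigma(S)$, and
\item $X\times X$ has a finite partition into members of $\fB_=$ on each of which $\sigma$ is a product map or a flipped product map.
\end{enumerate}
\end{theorem}

Theorem \ref{ThmHilbert} uses the recent description of idempotent Schur multipliers in \cite{BGHJN}. None of our other results depends on that description.

Our last theorem shows that the hypothesis on the triangle projection is necessary. It also treats the \emph{regular uniform Roe algebra} $\broe^r(X,\cE)$ of \cite{Br}, the Banach lattice obtained by completing the band operators in the norm $\|a\|_r=\||a|\|$. Call $\cE$ \emph{nondegenerate} if it is not equivalent to the unit vector basis of $c_0$ or of $\ell_1$.

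\begin{theorem}\label{ThmRegular}
Let $\cE$ be a symmetric basis. Suppose that $\inf_{x\in X}|B_r(x)|\to\infty$ as $r\to\infty$, as is the case for groups and connected graphs.
\begin{enumerate}
\item If $\sup_n\tau_n(\cE)<\infty$ and $\asdim X<\infty$, then $\broe(X,\cE)$ and $\broe(\Z,\cE)$ are isomorphic as ordered Banach spaces.
\item If $\cE$ is nondegenerate, then $\broe^r(X,\cE)$ and $\broe^r(\Z,\cE)$ are isomorphic as Banach lattices if and only if $\asdim X<\infty$.
\end{enumerate}
\end{theorem}

Here is the plan. Section \ref{SecPrelim} fixes notation. In Section \ref{SecForm} we show that an ordered Banach space isomorphism cuts $X\times X$ into finitely many pieces and moves each by a possibly flipped product map. This alone does not give rigidity, since $\Z^2\times\Z^2$ can be rearranged into $\Z\times\Z$ in this way. The point is that the pieces are idempotent Schur multipliers. They therefore contain no large triangles, that is, they are stable relations in the sense of model theory. In Section \ref{SecRig} we use Shelah's rank to extract coarse embeddings from such pieces, and in Section \ref{SecAsdim} we apply the same rank to asymptotic dimension. Isomorphisms are constructed in Sections \ref{SecConstr} and \ref{SecReg}. Section \ref{SecOpen} lists some questions.

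\section{Preliminaries}\label{SecPrelim}

\subsection{Metric spaces}
We write $B_r(x)$ for closed balls, $X^2$ for $X\times X$, and $d(p)$ for $d(x,z)$ when $p=(x,z)$. A subset of $X^2$ is \emph{controlled} if $d$ is bounded on it. A \emph{control} is a nondecreasing function $\rho:[0,\infty)\to[0,\infty)$. A map $f$ is a \emph{$\rho$-embedding} if
\[\partial(f(x),f(x'))\leq\rho(d(x,x'))\quad\text{and}\quad d(x,x')\leq\rho(\partial(f(x),f(x')))\]
for all $x,x'$. It is a \emph{coarse embedding} if this holds for some $\rho$. A composition of coarse embeddings has a control depending only on the controls of its factors.

We often use the fact that the vertices, or the edges, of a graph of bounded degree can be properly coloured with finitely many colours.

\subsection{Matrices}
After renorming, all symmetric bases are normalized, $1$-unconditional and $1$-symmetric \cite[Section 3.a]{LT}. We consider matrices indexed by $I\times J$, with $I$ and $J$ countably infinite, as maps between two copies of $E$. The matrix unit at $p\in I\times J$ is $e_p$, and $1_S$ is the indicator matrix of $S$. A \emph{line} is a row $\{x\}\times J$ or a column $I\times\{z\}$. A \emph{matching} is a set which meets each line at most once.

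The following facts hold for the operator norm and for the regular norm.
\begin{itemize}
\item The norm of a matrix is the supremum of the norms of its finite submatrices. It does not increase under multiplication by diagonal contractions, and it does not change when the entries are moved by a product map.
\item If $0\leq a\leq b$, then $\|a\|\leq\|b\|$.
\item The matrix units of a column are $1$-equivalent to $\cE$, and those of a row are $1$-equivalent to $\cE^*$.
\item A matrix supported on a matching has norm $\sup_p|a(p)|$.
\end{itemize}
In particular, the band operators are exactly the matrices with bounded entries and controlled support. Transposition is an isometric order isomorphism from $\broe(X,\cE)$ onto $\broe(X,\cE^*)$. Finally, $\cE$ is nondegenerate if and only if both $\|e_1+\dots+e_n\|$ and $\|e_1^*+\dots+e_n^*\|$ tend to infinity.

\subsection{Multiplier sets and the triangle projection}
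Call $S\subset I\times J$ a \emph{multiplier set} if entrywise multiplication by $1_S$ is bounded on the finitely supported matrices. Multiplier sets form a Boolean algebra. For the regular norm, every set is a multiplier set.

Let $\fB_\geq$ be the Boolean algebra generated by the sets $\{(x,z)\mid\alpha(x)\geq\beta(z)\}$, with $\alpha,\beta$ real-valued. It contains $\fB_=$. Both classes contain the rectangles. Both are preserved by preimages under maps $f\times g$ and by images under product maps.

\begin{lemma}\label{LemMult}
The following hold for the operator norm.
\begin{enumerate}
\item Members of $\fB_=$ are multiplier sets.
\item If $\sup_n\tau_n(\cE)<\infty$, then members of $\fB_\geq$ are multiplier sets.
\item If $\sup_n\tau_n(\cE)=\infty$, then $\cE$ is nondegenerate. Moreover, for each multiplier set $S$ there is a bound on the length of sequences $(x_s)_{s\leq n}$, $(z_t)_{t\leq n}$ such that $(x_s,z_t)\in S\iff s\geq t$.
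\end{enumerate}
\end{lemma}

\begin{proof}
Write $D_\xi$ for the diagonal operator with entries $\xi$. If $(\eps(v))_{v\in\R}$ are independent random signs, then the restriction of $a$ to $\{\alpha(x)=\beta(z)\}$ is the expectation of $D_{\eps\circ\alpha}aD_{\eps\circ\beta}$. This gives (1).

For (2), sort the finitely many rows and columns of $a$ into one list by their values under $\alpha$ and $\beta$, with columns first in case of ties. After this relabelling, restriction to $\{\alpha(x)\geq\beta(z)\}$ is the triangle projection.

For (3), note that $\tau_n=1$ on $c_0$ and on $\ell_1$. Given sequences as in the statement, the $x_s$ are distinct and so are the $z_t$. Hence multiplication by $1_S$ has norm at least $\tau_n(\cE)$, which is nondecreasing in $n$.
\end{proof}

\begin{example}\label{ExHilbert}
We recall the classical argument for unboundedness; see \cite{KP,ST}. Suppose that the discrete Hilbert transform $(1/(s-t))_{s\neq t}$ is bounded on $E$. The lower triangular part of its $n$-by-$n$ corner sends $e_1+\dots+e_n$ to a vector whose $s$th coordinate is at least $\log s$. So $\tau_n(\cE)\geq c\log(n/2)$ for some $c>0$. By the theorems of M.~Riesz and Boyd \cite{Bo}, this applies whenever $E$ has nontrivial Boyd indices. That covers the examples in the introduction.
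\end{example}

\begin{example}
There are nondegenerate bases with bounded triangle projection. Let $E$ be the Lorentz space with norm $\sum_n\xi_n^*/\log_2(n+1)$, where $\xi^*$ is the decreasing rearrangement of $|\xi|$. Put $w(n)=\|e_1+\dots+e_n\|\asymp n/\log(n+1)$.

Let $a$ be a finite matrix of norm one, and let $b$ be its lower triangular part. Every finitely supported unit vector is a convex combination of vectors $1_A/w(|A|)$ multiplied by unimodular coefficients, and these coefficients can be absorbed into $a$. So it suffices to bound $\|b1_A\|$ by a multiple of $w(|A|)$.

Let $m=\lceil\sqrt{|A|}\rceil$. Split the indices into at most $m$ intervals, each meeting $A$ in a set $A_i$ of at most $m$ points. Let $a'$ be the corresponding block diagonal part of $a$, so that $\|a'\|\leq 1$. Let $A^j$ consist of the $j$th points of the sets $A_i$. Then, coordinatewise,
\[|b1_A|\leq\sum_{i}|a1_{A_i}|+\sum_{j\leq m}|a'1_{A^j}|.\]
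Hence $\|b1_A\|\leq2m\,w(m)\leq Cw(|A|)$ for an absolute constant $C$.
\end{example}

\section{The form of order isomorphisms}\label{SecForm}

The aim of this section is the following description.

\begin{theorem}\label{ThmForm}
Let $\cE$ be nondegenerate, let $Q\subset Y^2$, and let $\Phi:\broe(X,\cE)\to\broe(Y,\cE)_Q$ be an ordered Banach space isomorphism. Then there are a bijection $\sigma:X^2\to Q$, a control $\rho$, and a partition $X^2=P_1\sqcup\dots\sqcup P_k$ into multiplier sets such that
\begin{enumerate}
\item $\Phi(e_p)$ is a positive multiple of $e_{\sigma(p)}$ for all $p$,
\item $\partial(\sigma(p))\leq\rho(d(p))$ and $d(p)\leq\rho(\partial(\sigma(p)))$ for all $p$, and
\item on each $P_i$, the map $\sigma$ is a product map or a flipped product map.
\end{enumerate}
The same holds for the regular uniform Roe algebras, with multiplier sets taken for the regular norm.
\end{theorem}

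The proofs below apply to both norms. The first step, which gives (1) and (2), follows \cite[Propositions 5.3 and 5.5]{Br}.

\begin{lemma}\label{LemAtoms}
Let $\cE$ and $\cF$ be symmetric bases with $\cE$ nondegenerate, and let $\Phi:\broe(X,\cE)\to\broe(Y,\cF)_Q$ be an ordered Banach space isomorphism. Then $\cF$ is equivalent to $\cE$ or to $\cE^*$, and there is a bijection $\sigma:X^2\to Q$ satisfying (1) and (2) above. Moreover, there is $K$ such that the image and the preimage under $\sigma$ of any line can be covered by $K$ lines.
\end{lemma}

\begin{proof}
Let $C=\max\{\|\Phi\|,\|\Phi^{-1}\|\}$. The extreme rays of both positive cones are spanned by the matrix units. Hence $\Phi(e_p)=\lambda_pe_{\sigma(p)}$ for a bijection $\sigma$ and numbers $\lambda_p\in[1/C,C]$.

Let $S\subset X^2$ be controlled. Then $\Phi(1_S)\geq C^{-1}e_{\sigma(p)}$ for all $p\in S$. The entries of a norm limit of band operators have modulus at least $1/C$ only on a controlled set, so $\sigma(S)$ is controlled. The same argument applies to $\Phi^{-1}$, and (2) follows.

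For finite $S$, monotonicity of the norm gives
\[C^{-2}\|1_S\|\leq\|1_{\sigma(S)}\|\leq C^2\|1_S\|.\]
If $S$ lies in a line $\ell$ and $\sigma(S)$ is a matching, then $\|1_S\|\leq C^2$. As $\cE$ is nondegenerate, this bounds $|S|$ independently of $\ell$. The lines through the points of a maximal matching in $\sigma(\ell)$ cover $\sigma(\ell)$. This proves the assertion on images.

It follows that an infinite subset of a column is mapped into a single line. So $\cE$ is equivalent to $\cF$ or to $\cF^*$, that is, $\cF$ is equivalent to $\cE$ or to $\cE^*$. In particular $\cF$ is nondegenerate, and the argument for images applies to preimages.
\end{proof}

The next lemma is purely combinatorial.

\begin{lemma}\label{LemLines}
Let $\sigma:X^2\to Y^2$ be an injection such that the image and the preimage of any line can be covered by $K$ lines. Then $X^2$ has a finite partition into sets on which $\sigma$ is a product map or a flipped product map.
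\end{lemma}

\begin{proof}
For each line $\ell$ of $X^2$, fix a set $N(\ell)$ of at most $K$ lines covering $\sigma(\ell)$. For each line $m$ of $Y^2$, fix a set $N(m)$ of at most $K$ lines covering $\sigma^{-1}(m)$. Say that $\ell$ and $m$ are \emph{linked} if $m\in N(\ell)$ and $\ell\in N(m)$. This defines a bipartite graph of degree at most $K$. Fix a proper colouring of its edges with finitely many colours.

Let $D_1$ be the set of points $p$ whose two lines are linked to a common line. Let $D_2$ be the set of $p$ such that the two lines through $\sigma(p)$ are linked to a common line. The sets $D_1$ and $\sigma(D_2)$ meet each line in at most $K^2$ points. Hence $\sigma(D_1)$ and $D_2$ meet each line in at most $K^3$ points. So $D=D_1\cup D_2$ splits into finitely many matchings whose images are matchings. On each of these, $\sigma$ is a product map.

Say that a line through $p$ is \emph{free at $p$} if it is linked to neither line through $\sigma(p)$. Likewise, a line through $\sigma(p)$ is free at $p$ if it is linked to neither line through $p$. We claim that each line is free at no more than $K^2$ points. Indeed, suppose $\ell$ is free at $p\in\ell$. Then $\sigma(p)\in m$ for some $m\in N(\ell)$, and $\ell\notin N(m)$. For each such $m$, the set $\ell\cap\sigma^{-1}(m)$ is covered by $K$ lines other than $\ell$, so it has at most $K$ points. The argument for lines of $Y^2$ is the same.

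We can therefore partition $X^2\setminus D$ into finitely many classes so that no line is free at two points of the same class. Refine the partition by recording, for each $p$, which of its row and column are linked to which of the row and column of $\sigma(p)$, and the colours of these links.

Fix one of the resulting classes $P$. Since $P$ misses $D$, the recorded links form a partial bijection of the set $\{\text{row},\text{column}\}$. Suppose it is contained in the identity. There are two cases for rows.
\begin{itemize}
\item The row of each $p\in P$ is linked to the row of $\sigma(p)$. These links have a fixed colour, so each of the two rows determines the other.
\item Both rows are free at $p$, for each $p\in P$. Then distinct points of $P$ lie in distinct rows, and so do their images.
\end{itemize}
In both cases, two points of $P$ share a row if and only if their images do. The same holds for columns, so $\sigma$ is a product map on $P$. If the partial bijection is not contained in the identity, it is contained in the transposition, and the same argument gives a flipped product map.
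\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmForm}]
By the two lemmas, it only remains to replace the pieces by multiplier sets. Suppose that $\sigma=f\times g$ on a piece $P$, and put
\[P'=\{(x,z)\in\mathrm{dom}(f)\times\mathrm{dom}(g)\mid\sigma(x,z)=(f(x),g(z))\}\supset P.\]
Let $\eps,\eta:X\to\{\pm1\}$ be independent families of independent random signs. Define $\eps'=\eps\circ f^{-1}$ and $\eta'=\eta\circ g^{-1}$, extended by zero to $Y$. For finitely supported $a$, put
\[T(a)=\mathbb E\Big[D_\eps\,\Phi^{-1}\big(D_{\eps'}\Phi(a)D_{\eta'}\big)\,D_\eta\Big].\]
Then $\|T\|\leq\|\Phi\|\|\Phi^{-1}\|$. If $p=(x,z)$ and $\sigma(p)=(y,y')$, then
\[T(e_p)=\mathbb E[\eps(x)\eps'(y)]\;\mathbb E[\eta(z)\eta'(y')]\;e_p=1_{P'}(p)\,e_p.\]
So $P'$ is a multiplier set. For a flipped piece, exchange the positions of $D_{\eps'}$ and $D_{\eta'}$. The sets $P'$ cover $X^2$, and we make them disjoint by taking differences.
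\end{proof}

\section{Rigidity for ordered Banach space isomorphisms}\label{SecRig}

In this section $\cE$ has unbounded triangle projection, and $\broe(X,\cE)$ is isomorphic as an ordered Banach space to a coordinate subspace of $\broe(Y,\cE)$. Theorem \ref{ThmForm} gives a partition $X^2=P_1\sqcup\dots\sqcup P_k$ into multiplier sets, a control $\rho$, and partial injections $f_i,g_i$ from $X$ to $Y$ such that, for $(x,z)\in P_i$,
\begin{equation}\label{EqControl}
\partial(f_i(x),g_i(z))\leq\rho(d(x,z))\quad\text{and}\quad d(x,z)\leq\rho\big(\partial(f_i(x),g_i(z))\big).
\end{equation}
Flips play no role here because $\partial$ is symmetric. Allowing empty pieces, we assume $k\geq2$.

The maps $f_i$ need not be coarse. To compare $f_i(x)$ with $f_i(x')$, we need a point $z$ near $x$ such that both $(x,z)$ and $(x',z)$ lie in $P_i$. We find it by means of a rank.

\subsection{The rank}
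Let $\cH$ be a family of functions $X\to\{0,1\}$, and let $Z\subset X$. Put $\rk_\cH(\emptyset)=-1$, and $\rk_\cH(Z)\geq0$ if $Z\neq\emptyset$. For $n\geq 0$, put $\rk_\cH(Z)\geq n+1$ if there is $H\in\cH$ such that both $Z\cap H^{-1}(0)$ and $Z\cap H^{-1}(1)$ have rank at least $n$. This is Shelah's $2$-rank, also known as Littlestone dimension. It is monotone in $Z$.

We write $\rk$ for the rank of the family of all functions $1_{P_i}(x,\cdot)$, with $x\in X$ and $i\leq k$. The combinatorial content of the next lemma is due to Shelah \cite{Sh} (see also \cite{Ho}); we include a proof. The same rank was used for Schur multipliers on $\ell_2$ in \cite{GH}.

\begin{lemma}\label{LemRank}
The rank $\rk(X)$ is finite.
\end{lemma}

\begin{proof}
We first show that, for $a,b\geq0$,
\begin{equation}\label{EqSub}
\rk_{\cH'\cup\cH''}(Z)\geq a+b\quad\text{implies}\quad\rk_{\cH'}(Z)\geq a\ \text{ or }\ \rk_{\cH''}(Z)\geq b.
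\end{equation}
This is trivial if $a=0$ or $b=0$. Otherwise, take $H$ witnessing the hypothesis, say $H\in\cH'$. By induction, each of the two fibres of $H$ in $Z$ has $\cH'$-rank at least $a-1$ or $\cH''$-rank at least $b$. If the second alternative holds for one fibre, it holds for $Z$. If not, then $\rk_{\cH'}(Z)\geq a$.

Now suppose $\rk_\cH(Z)\geq2(m+1)$, and pick $z\in Z$. By \eqref{EqSub}, there is $c\in\{0,1\}$ such that $\cH'=\{H\in\cH\mid H(z)=c\}$ satisfies $\rk_{\cH'}(Z)\geq m+1$. So there is $H\in\cH'$ such that $Z'=Z\cap H^{-1}(1-c)$ satisfies $\rk_{\cH'}(Z')\geq m$. We may then repeat the step with $(\cH',Z')$.

If $\rk(X)$ is infinite, this produces arbitrarily long sequences $(H_s,z_s,c_s)_s$ with
\[H_s(z_t)=c_t\ \text{ for }s\geq t,\qquad H_s(z_t)=1-c_s\ \text{ for }s<t.\]
Pass to a subsequence on which $c_s$ is constant and $H_s=1_{P_i}(x_s,\cdot)$ for a fixed $i$. This contradicts Lemma \ref{LemMult}(3), applied to $P_i$ or to its complement.
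\end{proof}

Let $\cZ_j$ be the family of subsets of $X$ of rank at most $j$. For $j\geq0$, let $\cW_j$ be the family of unions of $k$ members of $\cZ_{j-1}$. Both families are closed under taking subsets. With $j$ fixed, for $Z\in\cZ_j$ and $R\geq0$ put
\[Z^{(R)}=\{x\in Z\mid Z\cap B_R(x)\notin\cW_j\}.\]

\begin{proposition}\label{PropRich}
For each $R$ there is a control $\rho_R$ such that, for all $j\geq0$ and $Z\in\cZ_j$, the set $Z^{(R)}$ is a union of $k$ sets which admit $\rho_R$-embeddings into $Y$.
\end{proposition}

\begin{proof}
We may assume $Z\notin\cW_j$, since otherwise $Z^{(R)}$ is empty. Then for each $x\in X$ there is an index $\kappa(x)$ such that $\{z\in Z\mid(x,z)\in P_{\kappa(x)}\}$ has rank $j$. Its complement $M(x)$ in $Z$ has rank less than $j$, because otherwise $\rk(Z)\geq j+1$.

Let $x,x'\in Z^{(R)}$ satisfy $\kappa(x)=\kappa(x')=i$. Since $M(x)\cup M(x')\in\cW_j$, there is $z\in Z\cap B_R(x)$ outside this union. Both $(x,z)$ and $(x',z)$ belong to $P_i$. So $f_i$ is defined at $x$ and $x'$, and \eqref{EqControl} gives
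\begin{align*}
\partial(f_i(x),f_i(x'))&\leq\rho(R)+\rho\big(d(x,x')+R\big),\\
d(x,x')\leq R+d(x',z)&\leq R+\rho\big(\partial(f_i(x),f_i(x'))+\rho(R)\big).
\end{align*}
Thus $f_i$ is a coarse embedding on $Z^{(R)}\cap\kappa^{-1}(i)$, with a control depending only on $\rho$ and $R$.
\end{proof}

\subsection{Obtaining coarse embeddings}
Let $W$ be a homogeneous u.l.f.\ space. For a family $\cA$ of metric spaces, write $W\prec\cA$ if there is one control $\theta$ such that every finite subset of $W$ has a $\theta$-embedding into a member of $\cA$. Part (2) below is a form of Brown's lemma on piecewise syndetic sets \cite{Brown}.

\begin{lemma}\label{LemBrown}
Let $\cA$ and $\cB$ be families of subsets of $X$.
\begin{enumerate}
\item Suppose $W\prec\cA$, with control $\theta$, and $W\not\prec\cB$. Then there is $R$ such that every finite $C\subset W$ has a $\theta$-embedding $\varphi$ into some $A\in\cA$ for which no set $A\cap B_R(\varphi(w))$, $w\in C$, is contained in a member of $\cB$.
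\item If $W\prec\{A\cup B\mid A\in\cA,\ B\in\cB\}$, then $W\prec\cA$ or $W\prec\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $w_0\in W$, a control $\theta_0$, and $\theta_0$-embeddings $h_w:W\to W$ with $h_w(w_0)=w$. Let $\theta'$ be a control for compositions of a $\theta_0$-embedding with a $\theta$-embedding. Some finite set $D\ni w_0$ has no $\theta'$-embedding into a member of $\cB$. Put $r=\theta_0(\diam D)$ and $R=\theta(r)$.

Given $C$, let $\varphi$ be a $\theta$-embedding of the $r$-neighbourhood of $C$ into some $A\in\cA$. For $w\in C$, the map $\varphi\circ h_w$ is a $\theta'$-embedding of $D$ into $A\cap B_R(\varphi(w))$. So this set lies in no member of $\cB$.

(2) Suppose $W\not\prec\cB$, and apply (1) to the family of unions. Every finite set then has a $\theta$-embedding into some $A\cup B$ whose values all lie within distance $R$ of $A$. Moving each value into $A$ changes distances by at most $2R$. So $W\prec\cA$.
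\end{proof}

\begin{theorem}\label{ThmLocal}
If $W\prec\{X\}$, then $W\prec\{Y\}$. If $X$ and $Y$ are homogeneous, then $X$ coarsely embeds into $Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{LemRank}, there is a least $j$ with $W\prec\cZ_j$, and $j\geq0$. By Lemma \ref{LemBrown}(2), $W\not\prec\cW_j$. Lemma \ref{LemBrown}(1) then gives $R$ with
\[W\prec\{Z^{(R)}\mid Z\in\cZ_j\}.\]
Let $\cA$ be the family of subsets of $X$ which admit a $\rho_R$-embedding into $Y$. Proposition \ref{PropRich} and Lemma \ref{LemBrown}(2) show that $W\prec\cA$. Hence $W\prec\{Y\}$.

If $X$ and $Y$ are homogeneous, take $W=X$. The balls $B_n(x_0)$ embed into $Y$ with a common control. By homogeneity of $Y$, we may assume that all these maps send $x_0$ to the same point. Each $x$ then has only finitely many possible images, so a subsequence converges pointwise. Its limit is a coarse embedding.
\end{proof}

\section{Asymptotic dimension}\label{SecAsdim}

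An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance at most $r$. The \emph{$r$-components} of a set are its maximal subsets connected by $r$-chains. An \emph{$(n,r,D)$-colouring} of a metric space is a colouring with $n+1$ colours in which every monochromatic $r$-chain has diameter at most $D$. Recall that $\asdim X\leq n$ if for every $r$ there is $D$ such that $X$ has an $(n,r,D)$-colouring. A family of spaces has \emph{dimension at most $n$ uniformly} if, for each $r$, one $D$ works for all its members.

We first show that finiteness of the dimension passes from $Y$ to $X$. The next lemma adapts the linear algebra method behind the skew Bollob\'as inequality \cite{Fr}.

\begin{lemma}\label{LemPairs}
Let $q\in\N$. Suppose that for every $r$ there is a cover of $X$ of multiplicity at most $q$, by sets of uniformly bounded cardinality, such that any two points at distance at most $r$ lie in a common member. Then $\asdim X<(q+1)^q$.
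\end{lemma}

\begin{proof}
Let $N=(q+1)^q$ and $s>0$. Take such a cover for $r=Ns$, with members of cardinality at most $M$. Label its members by distinct real numbers, and let $S(x)$ be the set of labels of the members containing $x$. The polynomials
\[\pi_x(t_1,\dots,t_q)=\prod_{l=1}^q\prod_{v\in S(x)}(t_l-v)\]
are nonzero and lie in a vector space of dimension $N$. Put $V_j(x)=\mathrm{span}\{\pi_z\mid d(x,z)\leq js\}$. There is $j\in\{0,\dots,N-1\}$ with $V_j(x)=V_{j+1}(x)$. Colour $x$ by such a $j$.

If $x$ and $x'$ have colour $j$ and $d(x,x')\leq s$, then $V_j(x')\subset V_{j+1}(x)=V_j(x)$, and conversely. So $V_j$ is constant along every $s$-chain of colour $j$.

Let $x$ belong to such a chain, and let $t\in\R^q$ list $S(x)$, possibly with repetitions. Then $\pi_z(t)=0$ if and only if $S(z)\cap S(x)\neq\emptyset$. Since $js\leq r$, all of $V_j(x)$ vanishes at $t$. Every $x'$ in the chain has $\pi_{x'}\in V_j(x)$, so it shares a member of the cover with $x$. The chain therefore has at most $qM$ distinct points, and diameter at most $qMs$.
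\end{proof}

\begin{proposition}\label{PropFinite}
In the setting of Theorem \ref{ThmForm}, for either norm, $\asdim Y<\infty$ implies $\asdim X<\infty$.
\end{proposition}

\begin{proof}
Let $n=\asdim Y$, and take $f_i,g_i,\rho$ as in \eqref{EqControl}. Given $r$, put $s=\rho(r)$ and choose an $(n,2s,D)$-colouring of $Y$. Consider the $s$-neighbourhoods $U$ of the $2s$-components of the colour classes. They have bounded cardinality and multiplicity at most $n+1$, and any two points at distance at most $s$ lie in one of them. By \eqref{EqControl}, the sets $\bigcup_{i\leq k}\big(f_i^{-1}(U)\cup g_i^{-1}(U)\big)$ satisfy the hypothesis of Lemma \ref{LemPairs} with $q=2k(n+1)$.
\end{proof}

For the sharp bound we use the finite union theorem \cite{BD} in the following form.
\begin{itemize}
\item[(U)] If $A$ has an $(n,r,D)$-colouring and $B$ has an $(n,D+2r,D')$-colouring, then $A\cup B$ has an $(n,r,D'+2D+2r)$-colouring.
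\end{itemize}
To see this, keep the colouring of $B$ and use that of $A$ on $A\setminus B$. Successive visits of a monochromatic $r$-chain to $B$ are at distance at most $D+2r$. If the chain visits $B$ at all, each of its points is within $D+r$ of a visit.

The passage from a finite bound to the optimal one in the next proof is in the spirit of \cite{CJMST}.

\begin{proof}[Proof of Theorem \ref{ThmEmb}(1)]
Assume that $n=\asdim Y$ is finite. Then $m=\asdim X$ is finite by Proposition \ref{PropFinite}. We use the notation of Section \ref{SecRig} and show by induction that each $\cZ_j$ has dimension at most $n$ uniformly. By Lemma \ref{LemRank}, this suffices. The case $j=-1$ is trivial.

Suppose it holds for $j-1$. By (U), there is a function $D$ such that every member of $\cW_j$ has an $(n,t,D(t))$-colouring for every $t$. Fix $r$, and define
\[r_0=r,\quad D_0=D(r),\quad r_{l+1}=D_l+2r,\quad D_{l+1}=D(r_{l+1})+2D_l+2r.\]
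Let $s=\max_{l\leq m}r_l$. Choose $R$ and an $(m,s,R)$-colouring of $X$, with colour classes $X_0,\dots,X_m$.

Let $Z\in\cZ_j$ and $Z'=Z\setminus Z^{(R)}$. Each $s$-component of $Z'\cap X_l$ lies in $Z\cap B_R(x)$ for any of its points $x$, so it belongs to $\cW_j$. Colouring these components separately gives an $(n,r_l,D(r_l))$-colouring of $Z'\cap X_l$. Applying (U) $m$ times gives an $(n,r,D_m)$-colouring of $Z'$.

The number $R$ does not depend on $Z$. By Proposition \ref{PropRich} and (U), the sets $Z^{(R)}$ have dimension at most $n$ uniformly. So they have $(n,D_m+2r,D')$-colourings with $D'$ independent of $Z$. One more application of (U) completes the induction.
\end{proof}

\section{Constructing order isomorphisms}\label{SecConstr}

We carry out Pe\l czy\'nski's decomposition method on the index sets of the matrices. Fix one of the classes $\fB_=$ and $\fB_\geq$, and call its members \emph{admissible}.

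\subsection{Cutting and pasting}
A \emph{pattern} is an admissible set $P\subset I\times J$ together with a function $\delta:P\to[0,\infty)$ such that, for each $r$, the set $\{\delta\leq r\}$ meets all lines in boundedly many points. A subset of $P$ is \emph{controlled} if $\delta$ is bounded on it. Let $\mathrm B(P)$ be the closure, in the norm under consideration, of the matrices with bounded entries and controlled support. We write $[X]$ for the pattern $(X^2,d)$. Thus $\mathrm B([X])$ is $\broe(X,\cE)$ or $\broe^r(X,\cE)$.

Write $P\sim Q$ if there is a bijection $\sigma:P\to Q$ which preserves controlled sets in both directions and is a product map on each piece of a finite admissible partition of $P$. Write $P\preceq Q$ if $P\sim Q'$ for some admissible $Q'\subset Q$. Taking common refinements shows that $\sim$ is an equivalence relation and that $\preceq$ is transitive.

\begin{lemma}\label{LemTransport}
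Suppose that admissible sets are multiplier sets. If $P\sim Q$, then $\mathrm B(P)$ and $\mathrm B(Q)$ are isomorphic as ordered Banach spaces.
\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the pieces. Moving entries along $\sigma$ is a bijection between the matrices with bounded entries and controlled support on the two sides. The image of $a$ has norm at most $\sum_i\|1_{P_i}\cdot a\|\leq C\|a\|$, where the dot is the entrywise product. The sets $\sigma(P_i)$ are admissible, so the inverse is bounded too. The extension to the closures still moves entries along $\sigma$, so it preserves order in both directions.
\end{proof}

Let $P\oplus Q$ be the block diagonal sum of two patterns. Let
\[\omega P=\{((x,n),(z,n))\mid(x,z)\in P,\ n\geq1\},\]
with the same function $\delta$ on each copy. These operations respect $\sim$ and $\preceq$. Also $P\preceq\omega P$ and $P\oplus\omega P\sim\omega P\sim\omega(\omega P)$.

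\begin{lemma}\label{LemPel}
If $\omega P\preceq Q$ and $\omega Q\preceq P$, then $P\sim Q$.
\end{lemma}

\begin{proof}
Let $Q''$ be the complement in $Q$ of the image of $\omega P$. Then
\[Q\sim\omega P\oplus Q''\sim P\oplus\omega P\oplus Q''\sim P\oplus Q.\]
In the same way, $P\sim P\oplus Q$.
\end{proof}

\begin{proposition}\label{PropAbsorb}
If $Y$ is homogeneous and $X$ coarsely embeds into $Y$, then $\omega[X]\preceq[Y]$.
\end{proposition}

\begin{proof}
Fix $x_0\in X$. Let $I=X\times\{1,2,\dots\}$ and $h(x,n)=\sqrt{d(x,x_0)}/n$. Partition each copy of $X$ into finite blocks according to the value of $\lfloor h\rfloor$, and a second time according to the value of $\lfloor h+1/2\rfloor$. Let $P_1\subset\omega[X]$ consist of the pairs lying in one block of the first partition. Let $P_2$ consist of the remaining pairs lying in one block of the second, and let $P_3$ be the rest of $\omega[X]$. These sets belong to $\fB_=$.

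Let $((x,n),(z,n))\in P_3$, and put $s=d(x,x_0)$ and $t=d(z,x_0)$. Then $|\sqrt s-\sqrt t|\geq n/2$, so
\[d(x,z)\geq|s-t|\geq\tfrac n2(\sqrt s+\sqrt t)\geq\tfrac{n^2}4.\]
Hence the controlled subsets of $P_3$ are exactly the finite ones.

By homogeneity, there is a control $\theta$ such that any point of $X$ can be sent to any point of $Y$ by a $\theta$-embedding $X\to Y$. Since $Y$ is unbounded, each finite subset of $X$ has $\theta$-embeddings whose images are arbitrarily far from a given finite set. Partition $X$ into finitely many sets $X_a$ whose distinct points are at distance greater than $\theta(0)$. Every $\theta$-embedding is injective on each $X_a$. Put $I_a=X_a\times\{1,2,\dots\}$.

We now define maps $\psi_{l,a,b}:I\to Y$, for $l=1,2$ and all $a,b$, and maps $f,g:I\to Y$. Each $\psi_{l,a,b}$ is a $\theta$-embedding on each block of the $l$th partition, and $f$ and $g$ are defined one point at a time. Altogether this requires countably many choices, each with finite image. Make them in sequence, so that the $j$th image is at distance greater than $j$ from all earlier ones.

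Map $P_l\cap(I_a\times I_b)$ by $\psi_{l,a,b}\times\psi_{l,a,b}$, and map $P_3$ by $f\times g$. These are finitely many product maps with pairwise disjoint images. Those of the first kind preserve controlled sets in both directions, since each of their pairs lies in one block. So does the last one, since $\partial(f(u),g(v))\leq r$ holds for only finitely many $(u,v)\in I^2$.
\end{proof}

\subsection{Proofs of the classification theorems}
Here the admissible class is $\fB_=$, so Lemma \ref{LemTransport} applies by Lemma \ref{LemMult}(1).

\begin{proof}[Proof of Theorem \ref{ThmEmb}(2)]
One implication is Theorem \ref{ThmLocal}. Conversely, suppose that $X$ coarsely embeds into $Y$. By Proposition \ref{PropAbsorb}, $[X]\sim Q$ for an admissible $Q\subset Y^2$. Since $Q$ is a multiplier set, restricting band approximants to $Q$ shows that $\mathrm B(Q)=\broe(Y,\cE)_Q$. Now apply Lemma \ref{LemTransport}.
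\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
By Lemmas \ref{LemMult}(3) and \ref{LemAtoms}, condition (1) implies that $\cF$ is equivalent to $\cE$ or to $\cE^*$. In that case, the identity or transposition identifies $\broe(Y,\cF)$ with $\broe(Y,\cE)$ as an ordered Banach space. So in both directions we may assume $\cF=\cE$.

If (1) holds, apply Theorem \ref{ThmLocal} to the isomorphism and to its inverse. If (2) holds, Proposition \ref{PropAbsorb} gives $\omega[X]\preceq[Y]$ and $\omega[Y]\preceq[X]$. Lemmas \ref{LemPel} and \ref{LemTransport} then give (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorAspherical}]
By Theorem \ref{ThmMain}, it suffices to show that mutual embeddability implies coarse equivalence. We use a standard consequence of coarse Alexander duality \cite{KK}: a coarse embedding of the universal cover of a closed aspherical smooth manifold into itself has cobounded image. So if $\varphi:G\to H$ and $\psi:H\to G$ are coarse embeddings, then $\psi\circ\varphi$ is cobounded. Hence $\psi$ is cobounded, and it is a coarse equivalence.
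\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHilbert}]
Given $\sigma$, the proof of Lemma \ref{LemTransport} yields the isomorphism. Flipped pieces cause no difficulty, since transposition is isometric on $\ell_2$ and preserves $\fB_=$.

For the converse, by Theorem \ref{ThmForm} it suffices to know that multiplier sets for $\ell_2$ belong to $\fB_=$. By \cite{BGHJN}, every idempotent Schur multiplier on $\ell_2$ is a finite signed sum of contractive idempotent Schur multipliers. The contractive ones are the indicators of the sets $\{\alpha(x)=\beta(z)\}$; see \cite{KaP}. So a multiplier set lies in the Boolean algebra generated by finitely many such sets.
\end{proof}

\section{Regular uniform Roe algebras and nonrigidity}\label{SecReg}

In this section the admissible class is $\fB_\geq$. It is large enough to compare ultrametrics.

\begin{lemma}\label{LemUltra}
If $u$ and $v$ are integer-valued ultrametrics on $X$, then the set $\{u<v\}\subset X^2$ belongs to $\fB_\geq$.
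\end{lemma}

\begin{proof}
Define equivalence relations $R_{2n}=\{u\leq n,\ v\leq n\}$ and $R_{2n+1}=\{u\leq n,\ v\leq n+1\}$. They increase from the diagonal, their union is $X^2$, and $\{u<v\}$ is the union of the sets $R_j\setminus R_{j-1}$ with $j$ odd.

For each $j\geq1$, fix a linear order on the set of $R_{j-1}$-classes. Order $X$ lexicographically: if $(x,z)\in R_j\setminus R_{j-1}$, compare $x$ and $z$ by their $R_{j-1}$-classes. Define a second linear order in the same way, but with the comparison reversed for odd $j$. Then $\{u<v\}$ is the set of pairs on which the two orders disagree. Every countable linear order embeds into $\R$, so this set belongs to $\fB_\geq$.
\end{proof}

Let $L=\bigoplus_{n\geq1}\Z/2\Z$, where the distance between two distinct sequences is the last index at which they differ. This space is homogeneous. The next proof combines a coarse version of ultrametric covers \cite{BFN,FL} with standard embeddings into and out of $L$ (cf.\ \cite{BZ}).

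\begin{proposition}\label{PropFlex}
If $\asdim X<\infty$ and $\inf_x|B_r(x)|\to\infty$, then $[X]\sim[L]$.
\end{proposition}

\begin{proof}
By Proposition \ref{PropAbsorb}, $\omega[L]\preceq[L]$. We will show that $[L]\preceq[X]\preceq\omega[L]$. It then follows that $\omega[L]\preceq[X]$ and $\omega[X]\preceq[L]$, and Lemma \ref{LemPel} applies. Fix $x_0\in X$.

\emph{Step 1: $[L]\preceq[X]$.} Since $X$ is u.l.f.\ and $\inf_x|B_r(x)|\to\infty$, for every $r$ there is $t$ such that $B_t(x)\setminus B_r(x)\neq\emptyset$ for all $x$. So we can choose recursively numbers $t_n$ and maps $h_n:X\to X$ with
\[n+2(t_1+\dots+t_{n-1})<d(x,h_n(x))\leq t_n\quad\text{for all }x.\]
Send $\eps\in L$ to $h_1^{\eps_1}\circ h_2^{\eps_2}\circ\cdots(x_0)$. Points at distance $n\geq 1$ are sent to points at distance between $n$ and $2(t_1+\dots+t_n)$. This is an injective coarse embedding, so $[L]\preceq[X]$.

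\emph{Step 2: ultrametrics.} Let $m=\asdim X$. For $0\leq i\leq m$, we define increasing controlled equivalence relations $R^i_n$, starting from the diagonal $R^i_0$. Suppose that the classes of all the $R^i_{n-1}$ have diameter at most $D$. Take an $(m,D+2n,D')$-colouring of $X$ with colour classes $X_0,\dots,X_m$. Let $R^i_n$ be generated by $R^i_{n-1}$ and the pairs $(x,z)$ with $x\in X_i\cup\{x_0\}$ and $d(x,z)\leq n$.

Each $R^i_n$-class is an $R^i_{n-1}$-class or lies within distance $D+n$ of a single $(D+2n)$-component of $X_i\cup\{x_0\}$. These components have uniformly bounded diameter, so $R^i_n$ is controlled. The $R^i_n$-class of $x_0$ contains $B_n(x_0)$. Hence
\[u_i(x,z)=\min\{n\mid(x,z)\in R^i_n\}\]
is an integer-valued ultrametric. By construction, $d(x,z)\leq n$ implies $\min_iu_i(x,z)\leq n$.

\emph{Step 3: $[X]\preceq\omega[L]$.} Choose $b_n\geq 1$ so that each $R^i_n$-class contains at most $2^{b_n}$ classes of $R^i_{n-1}$. Label these injectively by binary words of length $b_n$, giving the class of $x_0$ the zero word. Let $\varphi_i(x)\in L$ be the concatenation of the labels of the successive classes of $x$. For $x\neq z$, the last word in which $\varphi_i(x)$ and $\varphi_i(z)$ differ has index $u_i(x,z)$. So $\varphi_i$ is an injective coarse embedding of $(X,u_i)$ into $L$.

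Let $P_i$ be the set of pairs $p$ for which $i$ is the first index minimizing $u_i(p)$. By Lemma \ref{LemUltra}, the $P_i$ form an admissible partition of $X^2$. By Step 2, $d$ and $u_i$ are bounded on the same subsets of $P_i$. Mapping each $P_i$ by $\varphi_i\times\varphi_i$ into its own copy of $L^2$ gives $[X]\preceq\omega[L]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRegular}]
If $\asdim X<\infty$, Proposition \ref{PropFlex} gives $[X]\sim[L]\sim[\Z]$. Members of $\fB_\geq$ are always multiplier sets for the regular norm. By Lemma \ref{LemMult}(2), they are multiplier sets for the operator norm when the triangle projection is bounded. So Lemma \ref{LemTransport} gives (1). It also gives one implication of (2), because an order isomorphism between Banach lattices is a lattice isomorphism. The other implication is Proposition \ref{PropFinite}.
\end{proof}

\section{Open questions}\label{SecOpen}

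The order enters our rigidity proofs only through Lemma \ref{LemAtoms}. We do not know whether a suitable basis could take over its role.

\begin{problem}
Is there a symmetric basis $\cE$ such that a Banach space isomorphism between $\broe(G,\cE)$ and $\broe(H,\cE)$ always forces the groups $G$ and $H$ to coarsely embed into each other?
\end{problem}

Theorem \ref{ThmMain} answers the next question for homogeneous spaces.

\begin{problem}
Suppose that $\cstu(X)$ and $\cstu(Y)$ are isomorphic as ordered Banach spaces and that $Y$ coarsely embeds into Hilbert space. Does $X$?
\end{problem}

Finally, Theorem \ref{ThmRegular} leaves open the case of infinite asymptotic dimension.

\begin{problem}
How many Banach lattices arise, up to isomorphism, as regular uniform Roe algebras on $\ell_2$ of groups of infinite asymptotic dimension?
\end{problem}

\end{document}
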